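\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CT}{\mathcal T}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\arcosh}{arcosh}

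\title{Budding in the Canham--Helfrich model and a sharp inequality for the total mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
We compute the infimum of the Helfrich energy at prescribed area, volume and genus on open sets of parameters, without any symmetry assumption. For large positive spontaneous curvature it is the energy of one round sphere carrying equal spherical buds, and minimizing sequences converge to such configurations. For small negative spontaneous curvature and small volume it is the energy of two nested spheres. In both cases there is no smoothly embedded minimizer. The main tools are a sharp upper bound for the total mean curvature and a quantization estimate for the Willmore energy.
\end{abstract}

\section{Introduction}

A \emph{vesicle} is a closed membrane formed by a lipid bilayer. In the model of Canham \cite{Canham} and Helfrich \cite{Helfrich}, its shape is a closed surface $\Sigma=\partial\Omega\subset\R^3$ which minimizes the \emph{Helfrich energy}
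\[
\CH_{c_0}(\Sigma):=\frac14\int_\Sigma(H-c_0)^2\dd\mu
\]
at fixed area and volume. Here $c_0\in\R$ is the \emph{spontaneous curvature}, $\mu$ is the area measure, and $H$ is the sum of the principal curvatures with respect to the inner unit normal $n$. We put $h:=H/2$, so that $h=1$ on the unit sphere. We write $\CA$ for the area, $\CV$ for the volume of the bounded domain $\Omega$, and
\[
\CW(\Sigma):=\int_\Sigma h^2\dd\mu,\qquad \CT(\Sigma):=\int_\Sigma h\dd\mu
\]
for the \emph{Willmore energy} and the \emph{total mean curvature}. Then
\begin{equation}\label{eq:expand}
\CH_{c_0}=\CW-c_0\CT+\frac{c_0^2}{4}\CA .
\end{equation}
Let $\CM_g$ be the set of smooth closed connected embedded surfaces of genus $g$.

\begin{problem}\label{problem}
Given $c_0\in\R$, $g\ge0$ and $A_0,V_0>0$, determine
\[
\eta_g(c_0,A_0,V_0):=\inf\{\CH_{c_0}(\Sigma)\mid \Sigma\in\CM_g,\ \CA(\Sigma)=A_0,\ \CV(\Sigma)=V_0\}
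\]
and decide whether the infimum is attained.
\end{problem}

Define $R_A$ and the \emph{reduced volume} $v$ by $A_0=4\pi R_A^2$ and $V_0=\frac{4\pi}3vR_A^3$. We always assume $0<v<1$. By scaling, only $v$ and $c_0R_A$ matter.

For $c_0=0$ the infimum is always attained, see \cite{Schygulla} for $g=0$ and \cite{KMR,KusnerMcGrath} and the references therein for higher genus. For general $c_0$ and $g=0$, Mondino and Scharrer \cite{MS} found minimizers among immersed bubble trees, and showed that these are embedded spheres if $|c_0|<\varepsilon(A_0,V_0)$. Rupp and Scharrer \cite{RS} proved a Li--Yau inequality for $\CH_{c_0}$ and deduced existence under an explicit upper bound on $\eta_0$. This was extended to surfaces of bounded genus in \cite{Scharrer}. These results give sufficient conditions for existence. In the other direction there is the following example, cf.\ \cite[Example 1.2]{RS}.

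\begin{example}\label{ex:zero}
Let $c_0>0$, and let $A_0,V_0$ be the total area and volume of two or more balls of radius $2/c_0$. Joining the balls by small necks shows that $\eta_0=0$. By Alexandrov's theorem this value is not attained.
\end{example}

The example relies on the trivial bound $\CH_{c_0}\ge0$ and concerns isolated points of the $(v,c_0R_A)$-plane. It is conjectured in \cite{RS} that bubbling is confined to a certain range of parameters. The physics literature predicts that this range is large. The phase diagrams in \cite{SBL,Miao} contain \emph{limit shapes} made of round spheres joined by closed necks, and such \emph{multispheres} are seen in experiments, see \cite{Lipowsky}. These predictions rest on comparing particular families of shapes and on local stability conditions. To our knowledge, no multisphere of positive energy had been shown to be globally minimizing, and the failure of existence had not been proved on any open set of parameters.

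\subsection{Main results}

For each real number $s>s_0:=v^{-2}-1$ there are unique radii $R_s>r_s>0$ with
\begin{equation}\label{eq:radii}
R_s^2+sr_s^2=R_A^2,\qquad R_s^3+sr_s^3=vR_A^3,
\end{equation}
see Lemma \ref{lem:radii}. If $s=N$ is an integer, one ball of radius $R_N$ and $N$ balls of radius $r_N$ satisfy both constraints. Their energy is
\[
\CE_N:=\pi(2-c_0R_N)^2+N\pi(2-c_0r_N)^2 .
\]
Our first theorem solves Problem \ref{problem} for large positive spontaneous curvature.

\begin{thm}\label{thm:out}
\begin{enumerate}[(i)]
\item There is a universal constant $\Lambda<\infty$ such that if $c_0R_A\,v(1-v)\ge\Lambda$, then
\[
\eta_g(c_0,A_0,V_0)=\min_{N\in\Z,\ N>s_0}\CE_N\qquad\text{for all }g\ge0.
\]
At most two integers $N$ are optimal. They satisfy $c_0r_N\to2$ as $c_0R_Av(1-v)\to\infty$.
\item Let $v>1/\sqrt2$, let $N\ge1$ be an integer, and put $c^*:=6R_N/\bigl(r_N(3R_N-r_N)\bigr)$. Then $\eta_g=\CE_N$ for all $g\ge0$ and all parameters in a neighborhood of $(c^*,A_0,V_0)$.
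\end{enumerate}
In both cases the infimum is not attained. After translations, every minimizing sequence $\partial\Omega_j$ has a subsequence for which $\Omega_j$ converges in $L^1$ to a disjoint union $\Omega_\infty$ of one ball of radius $R_N$ and $N$ balls of radius $r_N$, with $N$ optimal. The boundaries converge as oriented varifolds, and $\overline{\Omega_\infty}$ is connected.
\end{thm}

Thus the picture of \cite{MS,RS} is reversed for large vesicles: at fixed $c_0>0$ and $v$, every sufficiently large vesicle buds, whatever its genus. Part (ii) shows that budding also occurs at moderate parameters. For instance, $N=1$, $R_1=2$, $r_1=1$ gives
\[
\eta_g\bigl(\tfrac{12}5,\,20\pi,\,12\pi\bigr)=8\pi ,\qquad\text{where } v\approx0.80,\quad c_0R_A\approx5.4 .
\]

Negative spontaneous curvature is the case relevant for red blood cells \cite{DH}, and the case in which the Li--Yau inequality of \cite{RS} is strongest. Here the bud points inwards. Define $R_+>R_->0$ by
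\[
R_+^2+R_-^2=R_A^2,\qquad R_+^3-R_-^3=vR_A^3 .
\]

\begin{thm}\label{thm:in}
For every $g\ge0$ there is $\Lambda_g<\infty$ such that if $c_0<0$ and $\Lambda_g\,v\le|c_0|R_A\le1/\Lambda_g$, then
\[
\eta_g(c_0,A_0,V_0)=\pi(2-c_0R_+)^2+\pi(2+c_0R_-)^2 ,
\]
and the infimum is not attained.
\end{thm}

The right hand side is the energy of two nested round spheres, which is the closed stomatocyte of \cite{SBL}. Hence the existence theory for $c_0=0$ breaks down for arbitrarily small negative $c_0$. In particular, the constant of \cite{MS} satisfies $\varepsilon(A_0,V_0)\le CV_0/A_0^2$ for small $v$.

\begin{remark}
According to the formal neck condition of \cite{SBL}, the neck of a stomatocyte closes at $|c_0|=1/R_--1/R_+$, which is asymptotic to $4v/(3R_A)$ as $v\to0$. So the lower bound on $|c_0|$ in Theorem \ref{thm:in} has the predicted order. We do not determine the exact boundaries of the budding regions, and the reduced volume of a red blood cell is not covered by Theorem \ref{thm:in}. The constant $\Lambda$ can be computed from the proof, whereas $\Lambda_g$ comes from a compactness argument.
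\end{remark}

Theorem \ref{thm:out} follows from a geometric inequality which does not involve $c_0$.

\begin{thm}\label{thm:T}
There is a universal constant $c>0$ with the following property. Let $\Sigma\in\CM_g$ have area $A_0$ and volume $V_0$, and suppose that $s:=\CW(\Sigma)/4\pi-1>s_0$. Then
\[
\CT(\Sigma)<4\pi(R_s+sr_s),\qquad\text{and}\qquad 4\pi(R_s+sr_s)-\CT(\Sigma)\ge c\,\frac{r_s^2}{R_s}\dist(s,\Z).
\]
\end{thm}

The bound is asymptotically sharp at every integer $s>s_0$ and in every genus, see Lemma \ref{lem:gluing}. For $s\le s_0$ we use $\CT\le\sqrt{\CA\CW}$ instead. The relation between $\CW$, $\CT$ and $\CA$ without a volume constraint is studied in \cite{SW}.

\subsection{The method}

For $r>0$ let $\Omega_r$ be the set of points of $\Omega$ at distance greater than $r$ from $\Sigma$. We consider the \emph{Steiner deficit}
\[
D_r(\Omega):=r\CA-r^2\CT+\frac{r^3}3\CW-|\Omega\setminus\Omega_r| .
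\]
It is nonnegative by the argument of Montiel and Ros \cite{MR} for the Heintze--Karcher inequality. Together with the isoperimetric inequality for $\Omega_r$, this gives the first part of Theorem \ref{thm:T}. However, that part treats the number of buds as a real variable, and determines $\eta_g$ only along curves in the parameter plane. To reach open sets, we show that the deficit forces this number to be nearly an integer.

\begin{thm}\label{thm:quant}
There is a universal constant $C$ such that for all $\Sigma=\partial\Omega\in\CM_g$, all $g$, and all $r>0$,
\[
\dist\bigl(\CW(\Sigma),4\pi\Z\bigr)\le Cr^{-3}D_r(\Omega).
\]
\end{thm}

It is essential that the estimate is linear, and that $C$ does not depend on the area or on the number of bubbles. The proof replaces $\Sigma$, up to a set of area $O(D_r)$, by a parallel surface of a closed $C^{1,1}$ surface with bounded curvature. For Theorem \ref{thm:in} the same construction is applied in the exterior of $\Omega$. There it bounds the force transmitted through the necks, which allows us to use the Li--Yau identity \cite{LY,Simon} on each of two sheets separately.

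Inner parallel sets were used to describe almost constant mean curvature boundaries by Julin and Niinikoski \cite{JN}, and together with sets of positive reach in \cite{DKS}. The reach estimate in Proposition \ref{prop:approx} is in the spirit of \cite{CCLT}, and Corollary \ref{cor:stokes} uses the normal cycle of \cite{Zaehle}. The use of the remainder in the Li--Yau identity to find a nearby sphere follows Lamm and Sch\"atzle \cite{LS}. For $c_0=0$ and $v\to0$, convergence of minimizers to a double sphere is due to \cite{Schygulla}, see also \cite{KL}.

\subsection{Structure of this article}

Section \ref{sec:prelim} collects the results we quote and describes the comparison surfaces. Section \ref{sec:deficit} studies the Steiner deficit and proves Theorem \ref{thm:quant}. Theorem \ref{thm:T} is proved in Section \ref{sec:T}. Section \ref{sec:applications} contains the proofs of Theorems \ref{thm:out} and \ref{thm:in}.

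\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}

Balls $B_\varrho(x)$ are open, $|\cdot|$ denotes Lebesgue measure, and $\Per$ denotes perimeter. The \emph{volume radius} of a set is the radius of a ball with the same volume. We write $K$ for the Gauss curvature and $A$ for the second fundamental form. We use the following facts.

\begin{enumerate}[(a)]
\item \emph{Monotonicity} \cite[Section 1]{Simon}. For $\Sigma\in\CM_g$ we have $\diam\Sigma\le C\sqrt{\CA\CW}$ and $\area(\Sigma\cap B_\varrho(x))\le C\CW\varrho^2$. If a surface $\Gamma$ is properly embedded in $B_\varrho(x)$ and contains $x$, then $1\le C(\varrho^{-2}\area\Gamma+\int_\Gamma h^2)$. Consequently, if closed surfaces in a fixed ball converge as varifolds and their Willmore energies converge to that of the limit, then they converge to its support in Hausdorff distance. Indeed, away from the support both area and energy tend to zero.

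\item \emph{Compactness and parity.} Properly embedded surfaces in an open set with bounded area and Willmore energy subconverge to an integral varifold, and $\CW$ is lower semicontinuous \cite{Allard}. If the surfaces bound sets whose volume tends to zero, the limit has even multiplicity \cite[Theorem 1.1]{White}. If the open set meets a round sphere in a connected set containing the support of the limit, then the multiplicity is constant there. This follows from the perpendicularity of the mean curvature \cite[5.8]{Brakke} and the constancy theorem \cite[41.1]{SimonGMT}.

\item \emph{Rigidity} \cite[Proposition 2.1]{LS}. A nonzero compactly supported integral $2$-varifold with square integrable mean curvature and $\CW\le4\pi$ is a round sphere of multiplicity one.

\item \emph{Graphical decomposition} \cite[Lemma 2.1]{Simon}. For each $\beta$ there is $\varepsilon>0$ with the following property. If $\CW(\Sigma)\le\beta$, $x\in\Sigma$ and $\int_{\Sigma\cap B_\varrho(x)}|A|^2\le\varepsilon$, then for some $\sigma\in[\varrho/4,\varrho/2]$ every component of $\Sigma\cap B_\sigma(x)$ has area at most $\frac54\pi\sigma^2$. Indeed, each component is a graph with small gradient outside sets of small total diameter, whose area is controlled by (a).

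\item \emph{Positive reach} \cite[4.8, 4.9]{Federer}. Let $X$ be closed, and suppose that each point at distance less than $2\delta$ from $X$ has a unique nearest point in $X$. Then $\{\dist(\cdot,X)=\delta\}$ is a $C^{1,1}$ surface with principal curvatures bounded by $1/\delta$. If $u$ is its unit normal pointing towards $X$, the nearest point to $y+\sigma u(y)$ is $y+\delta u(y)$ for all $|\sigma|<\delta$.
\end{enumerate}

\subsection{Multispheres}

\begin{lem}\label{lem:radii}
For $s>s_0$, the system \eqref{eq:radii} has a unique solution with $R>r>0$, and it is smooth in $s$. The function $m(s):=R+sr$ and the radii satisfy
\begin{gather*}
R'=\frac{r^3}{6R(R-r)},\qquad r'=-\frac{r(3R-2r)}{6s(R-r)},\qquad m'=\frac r2-\frac{r^2}{6R},\\
m''=-\frac{r}{36\,sR(R-r)}\Bigl((3R-2r)^2-\frac{sr^4}{R^2}\Bigr).
\end{gather*}
Moreover $R,r\to vR_A$ as $s\to s_0$, and $r\to0$ as $s\to\infty$.
\end{lem}

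\begin{proof}
With $\lambda=r/R$, the system reduces to $v=(1+s\lambda^3)(1+s\lambda^2)^{-3/2}$. The right hand side has negative derivative on $(0,1)$ and decreases from $1$ to $(1+s)^{-1/2}$. This gives existence, uniqueness, smoothness and the first limit. The second limit follows from $sr^2\le R_A^2$. Differentiating \eqref{eq:radii} gives $RR'+srr'=-r^2/2$ and $R^2R'+sr^2r'=-r^3/3$, and the formulas follow.
\end{proof}

The next lemma is a standard catenoid gluing. It gives the upper bounds in our theorems.

\begin{lem}\label{lem:gluing}
Let $\Omega_\infty$ be either a straight chain of touching balls, one of radius $R_N$ and $N$ of radius $r_N$, or the region between two internally tangent spheres of radii $R_+$ and $R_-$. For every $g$ there are surfaces in $\CM_g$ with area $A_0$ and volume $V_0$ along which $\CW$ and $\CT$ converge to the corresponding integrals over $\partial\Omega_\infty$.
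\end{lem}

\begin{proof}
Near a point of tangency, the two spheres are graphs of functions $u_1,u_2=O(|x|^2)$ with $u_1>u_2$ for $x\ne0$. Let $\zeta_\delta(x)=\zeta(x/\delta)$ be a cut-off function equal to $1$ for $|x|\le\delta$ and to $0$ for $|x|\ge2\delta$. For $0<a\le\delta^2$, replace the graphs by those of $(1-\zeta_\delta)u_1+a\zeta_\delta$ and $(1-\zeta_\delta)u_2-a\zeta_\delta$. These are disjoint, their curvature is bounded independently of $\delta$, and they are flat over $\{|x|<\delta\}$.

In the flat part choose disjoint discs of radius $\varrho$. We take $g+1$ discs at one point of tangency and one disc at each of the others. Put $a=\alpha\log(2\varrho/\alpha)$ with $\alpha$ small. Over each disc, in centered coordinates, insert the catenoid $\pm\alpha\arcosh(|x|/\alpha)$ and interpolate to $\pm a$ on $\{\varrho/2\le|x|\le\varrho\}$. On this annulus the two functions differ by $O(\alpha)$ in $C^2$, for fixed $\varrho$. The result lies in $\CM_g$. Letting first $\alpha\to0$ and then $\delta\to0$, the area and the Willmore energy of the modified part tend to zero. Hence $\CA,\CV,\CW,\CT$ converge.

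Finally, fix two patches away from the points of tangency on which $h$ takes different values. Normal variations supported there have linearly independent first variations of $(\CA,\CV)$. By the inverse function theorem, a perturbation tending smoothly to zero restores both constraints.
\end{proof}

\section{On the Steiner deficit}\label{sec:deficit}

Let $\Sigma=\partial\Omega\in\CM_g$, and let $U$ be either $\Omega$ or $\R^3\setminus\overline\Omega$. In this section upper signs refer to $U=\Omega$. Let $\xi=\pm n$ be the unit normal pointing into $U$, and put
\begin{gather*}
d:=\dist(\cdot,\R^3\setminus U),\qquad \tau(x):=\sup\{t\ge0\mid d(x+t\xi(x))=t\},\\
J_t:=(1\mp th)^2-t^2(h^2-K).
\end{gather*}
We call $\{x+t\xi(x)\mid0<t<\tau(x)\}$ the \emph{segment} of $x\in\Sigma$. The segments are disjoint and cover $U$ up to a null set. The Jacobian of $(x,t)\mapsto x+t\xi(x)$ is $J_t$, and $0<J_t\le(1\mp th)^2$ for $t<\tau$. Therefore the deficit
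\begin{equation}\label{eq:defD}
D_r(U):=r\CA\mp r^2\CT+\frac{r^3}3\CW-|\{0<d\le r\}|
\end{equation}
satisfies
\begin{equation}\label{eq:Dint}
D_r(U)=\int_\Sigma\Bigl(\int_0^{\min(\tau,r)}t^2(h^2-K)\dd t+\int_{\min(\tau,r)}^r(1\mp th)^2\dd t\Bigr)\dd\mu .
\end{equation}
So $D_r$ is nonnegative and nondecreasing in $r$. If it vanishes, then $\Sigma$ is totally umbilic and hence a round sphere.

\begin{lem}\label{lem:basic}
Let $0<r'<r$, and let $Z$ be the set of points of $U$ which lie on no segment of length at least $r'$. Then
\begin{gather}
\Per(\{d>r\})\le\CA\mp2r\CT+r^2\CW,\label{eq:per}\\
\int_{\{\tau<r'\}}(1+h^2)\dd\mu+\int_{\{\tau\ge r'\}}(h^2-K)\dd\mu+|Z|\le C(r,r')\,D_r(U).\label{eq:bad}
\end{gather}
\end{lem}

\begin{proof}
For $\delta>0$ the coarea formula gives
\[
\int_r^{r+\delta}\Per(\{d>t\})\dd t=|\{r<d\le r+\delta\}|\le\int_r^{r+\delta}\!\!\int_\Sigma(1\mp th)^2\dd\mu\dd t .
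\]
Dividing by $\delta$ and using lower semicontinuity of the perimeter yields \eqref{eq:per}.

Since all norms on affine functions are equivalent, $\int_{r'}^r(1\mp th)^2\dd t\ge c(r,r')(1+h^2)$. Thus \eqref{eq:Dint} bounds the first two terms in \eqref{eq:bad}. Finally, $|Z|\le\int_{\{\tau<r'\}}\int_0^{r'}(1\mp th)^2\dd t\dd\mu$ is bounded by a multiple of the first term.
\end{proof}

\begin{prop}\label{prop:approx}
Let $r>0$. There are $\varepsilon_0>0$ and $C<\infty$, depending only on $r$, such that the following holds if $D:=D_r(U)\le\varepsilon_0$. Put
\[
G:=\{\tau\ge\tfrac34r\},\qquad X:=\{d\ge\tfrac12r\},\qquad S:=\{\dist(\cdot,X)=\tfrac1{32}r\},\qquad t_0:=\tfrac{15}{32}r .
\]
Then $S$ is a closed $C^{1,1}$ surface, possibly empty or disconnected, with principal curvatures bounded by $32/r$. Let $u$ be its unit normal pointing towards $X$. The map $P(x):=x+t_0\xi(x)$ sends $G$ injectively into $S$, it satisfies $u\circ P=\xi$, and
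\[
\area\bigl(S\setminus P(G)\bigr)\le CD .
\]
\end{prop}

\begin{proof}
We may assume $r=1$. Let $Z$ be as in Lemma \ref{lem:basic} with $r'=3/4$, and choose $\varepsilon_0$ so that $|Z|<|B_{1/20}|$. The function $d(y)^2-|y|^2$ is an infimum of affine functions, hence concave. For $y_\lambda=(1-\lambda)y+\lambda y'$ with $0\le\lambda\le1$ this means
\begin{equation}\label{eq:concave}
d(y_\lambda)^2\ge(1-\lambda)d(y)^2+\lambda d(y')^2-\lambda(1-\lambda)|y-y'|^2 .
\end{equation}

We first claim that
\begin{equation}\label{eq:slope}
\dist(y,X)\le8\bigl(\tfrac14-d(y)^2\bigr)\qquad\text{whenever }\tfrac18\le d(y)^2\le\tfrac14 .
\end{equation}
Put $t=d(y)\in[\frac14,\frac12]$. The ball $B_{1/20}(y)\subset U$ is not contained in $Z$, so it meets the segment of some $x\in G$. The point $y'=x+\frac34\xi(x)$ satisfies $d(y')=\frac34$ and $|y-y'|\le\frac34-t+\frac1{10}<1$. Moreover,
\[
\tfrac9{16}-t^2-\bigl(\tfrac34-t+\tfrac1{10}\bigr)^2=2t\bigl(\tfrac34-t\bigr)-\tfrac15\bigl(\tfrac34-t\bigr)-\tfrac1{100}\ge\tfrac14-\tfrac1{10}-\tfrac1{100}\ge\tfrac18 .
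\]
By \eqref{eq:concave}, $d(y_\lambda)^2\ge t^2+\lambda/8$. For $\lambda=8(\frac14-t^2)\le1$ we get $y_\lambda\in X$, which proves \eqref{eq:slope}.

Suppose that a point $z$ with $\delta:=\dist(z,X)<\frac1{16}$ has two distinct nearest points in $X$. Let $2L\le2\delta$ be their distance and $y$ their midpoint. By \eqref{eq:concave}, $d(y)^2\ge\frac14-L^2$, so $\dist(y,X)\le8L^2$ by \eqref{eq:slope}. Hence
\[
\delta\le\sqrt{\delta^2-L^2}+8L^2\le\delta-\frac{L^2}{2\delta}+8L^2<\delta,
\]
a contradiction. Thus (e) applies to $S$, which is compact because it lies in $\{0<d<\frac12\}$.

If $x\in G$ and $0<t<\frac12$, then $x+\frac12\xi(x)$ is a nearest point of $X$ to $x+t\xi(x)$, because $d$ is $1$-Lipschitz. This gives $P(G)\subset S$ and $u\circ P=\xi$, and $P$ is injective since segments are disjoint.

Now let $y\in S$ and $|\sigma|<\frac1{64}$. The point $y+\sigma u(y)$ lies in $\{0<d<\frac12\}$. If it lies on the segment of some $x\in G$, uniqueness of the nearest point shows that $y=P(x)$. So for $y\notin P(G)$ it lies in $Z$. The map $(y,\sigma)\mapsto y+\sigma u(y)$ is injective with Jacobian at least $\frac14$. Hence $\area(S\setminus P(G))\le128|Z|\le CD$.
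\end{proof}

We orient $S$ by $u$ and $\Sigma$ by $\xi$. We write $Y^\top$ for the part of a vector field $Y$ tangential to $\Sigma$.

\begin{cor}\label{cor:stokes}
In the situation of Proposition \ref{prop:approx}, define $\Psi\colon S\to\R^3\times\Sp$ by $\Psi(y):=(y-t_0u(y),u(y))$. Let $S_0$ be a union of components of $S$, and let $G_0:=P^{-1}(S_0)\subset G$. For every continuous $2$-form $\omega$ defined near $\Psi(S_0)$,
\begin{equation}\label{eq:forms}
\Bigl|\int_{G_0}(\mathrm{id},\xi)^*\omega-\int_{S_0}\Psi^*\omega\Bigr|\le CD\sup_{\Psi(S_0)}|\omega| .
\end{equation}
In particular, for every $Y\in C^1(\R^3;\R^3)$,
\begin{equation}\label{eq:flux}
\Bigl|\int_{G_0}\Div_\Sigma Y^\top\dd\mu\Bigr|\le CD\,\|Y\|_{C^1}.
\end{equation}
\end{cor}

\begin{proof}
We have $\Psi\circ P=(\mathrm{id},\xi)$ on $G$, and $P$ has Jacobian $J_{t_0}>0$ there. By the area formula, the difference in \eqref{eq:forms} is, up to sign, the integral of $\Psi^*\omega$ over $S_0\setminus P(G)$. This set has area at most $CD$, and $|\mathrm d\Psi|\le C$.

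For \eqref{eq:flux}, consider the $1$-form $\theta=\langle Y(x)\times\xi,\mathrm dx\rangle$ on $\R^3\times\Sp$. Up to sign, $(\mathrm{id},\xi)^*\mathrm d\theta=\Div_\Sigma Y^\top\dd\mu$. Since $S_0$ is closed and $\Psi$ is Lipschitz, $\int_{S_0}\Psi^*\mathrm d\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By scaling, let $r=1$. If $D>\varepsilon_0$, the claim holds with $C=2\pi/\varepsilon_0$. Otherwise apply \eqref{eq:forms} with $S_0=S$ and the area form of $\Sp$. This gives $|\int_GK\dd\mu-4\pi\deg u|\le CD$. By \eqref{eq:bad}, also $|\CW-\int_GK\dd\mu|\le CD$.
\end{proof}

\section{The inequality for the total mean curvature}\label{sec:T}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Write $R=R_s$, $r=r_s$ and $\epsilon:=R+sr-\CT/4\pi$. Let $\rho\ge0$ be the volume radius of $\Omega_r$. We insert
\[
\frac{\CA}{4\pi}=R^2+sr^2,\quad\frac{3\CV}{4\pi}=R^3+sr^3,\quad\frac{\CW}{4\pi}=1+s,\quad\frac{\CT}{4\pi}=R+sr-\epsilon
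\]
into \eqref{eq:per} and \eqref{eq:defD}. All terms containing $s$ cancel. With the isoperimetric inequality we obtain
\begin{gather}
\rho^2\le\frac1{4\pi}\Per(\Omega_r)\le(R-r)^2+2r\epsilon,\label{eq:key1}\\
\frac3{4\pi}D_r(\Omega)=\rho^3-(R-r)^3+3r^2\epsilon .\label{eq:key2}
\end{gather}
If $\epsilon\le0$, then $\rho\le R-r$ by \eqref{eq:key1}, and hence $D_r\le0$ by \eqref{eq:key2}. Then $\Sigma$ is a round sphere, contrary to $v<1$. Thus $\epsilon>0$.

The second claim is trivial if $\epsilon\ge r$. If $\epsilon<r$, the right hand side of \eqref{eq:key1} is at most $2R^2$. The mean value theorem for $a\mapsto a^{3/2}$ then gives $\rho^3-(R-r)^3\le5Rr\epsilon$. So $\frac3{4\pi}D_r\le8Rr\epsilon$, and Theorem \ref{thm:quant} yields $\dist(s,\Z)\le CR\epsilon/r^2$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Outward budding}

\begin{proof}[Proof of Theorem \ref{thm:out}]
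By scaling we assume $R_A=1$, and we write $k=c_0>0$. Extend the function $m$ of Lemma \ref{lem:radii} continuously to $[0,s_0]$ by $m(s)=\sqrt{1+s}$, and put $\phi(s):=s-k\,m(s)$. For an admissible surface let $s=\CW/4\pi-1\ge0$ and $\epsilon=m(s)-\CT/4\pi$. By \eqref{eq:expand},
\begin{equation}\label{eq:reduction}
\frac{\CH_k(\Sigma)}{4\pi}=1+\frac{k^2}4+\phi(s)+k\epsilon,\qquad\frac{\CE_N}{4\pi}=1+\frac{k^2}4+\phi(N).
\end{equation}
We have $\epsilon\ge0$ by the Cauchy--Schwarz inequality if $s\le s_0$. If $s>s_0$, Theorem \ref{thm:T} gives
\begin{equation}\label{eq:eps}
\epsilon>0,\qquad\epsilon\ge c\,r_s^2\dist(s,\Z),
\end{equation}
where we used $R_s\le1$ and renamed $c$.

Let $\phi_*$ be the minimum of $\phi$ over the integers $N>s_0$ in case (i), and let $\phi_*=\phi(N)$ in case (ii). We will find a compact interval $J\subset(s_0,\infty)$ with the following properties.
\begin{itemize}
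\item[(A)] $\phi$ is strictly decreasing to the left of $J$, strictly increasing to the right of $J$, and at least $\phi_*$ at the endpoints of $J$.
\item[(B)] If $s\in J$, then $\phi(s)+k\epsilon/2\ge\phi_*$.
\end{itemize}
Then \eqref{eq:reduction} and \eqref{eq:eps} show that every admissible surface has energy strictly greater than $4\pi(1+k^2/4+\phi_*)$. By Lemma \ref{lem:gluing} this number is $\eta_g$. Moreover, along a minimizing sequence we have $\epsilon\to0$, and $s$ subconverges to an optimal integer.

\emph{Step 1: case (i).} On $[0,s_0)$ we have $\phi'\le1-kv/2<0$. For $s>s_0$ we have $r/3<m'<r/2$, and $r$ decreases from $v$ to $0$. So $\phi'<0$ where $r\ge3/k$, and $\phi'>0$ where $r\le2/k$.

Let $I$ be the interval on which $1/k\le r\le4/k$. Since $sr^2\le1$, we have $v-r\le R^3\le v$. On $I$, and for $\Lambda$ large, it follows that
\[
R^2\ge\frac v2,\qquad r\le\frac{8R^2}\Lambda,\qquad s=\frac{1-R^2}{r^2}\ge\frac{(1-v^{2/3})k^2}{16}\ge\frac{(1-v)k^2}{24}\ge\frac{\Lambda^2}{24}.
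\]
In particular $r\le R/2$ and $sr^4/R^2\le64R^2/\Lambda^2$. Lemma \ref{lem:radii} now gives
\[
0<\phi''\le\frac2s\le\frac{48}{(1-v)k^2},\qquad|r'|\le\frac rs\qquad\text{on }I.
\]
Thus $\phi$ decreases strictly up to a point $s_*$ and increases strictly afterwards. We have $2<kr_{s_*}<3$, so $[s_*-1,s_*+1]\subset I$ by the bound on $r'$. The interval $J=[\lfloor s_*\rfloor,\lfloor s_*\rfloor+1]$ satisfies (A), and only its endpoints can be optimal.

Let $s\in J$, and let $N$ be a nearest integer. Since $\phi'(s_*)=0$ and $r_s\ge1/k$,
\[
\phi(s)\ge\phi(N)-\frac{48}{(1-v)k^2}|s-N|,\qquad\frac{k\epsilon}2\ge\frac c{2k}|s-N| .
\]
As $k(1-v)\ge\Lambda$, property (B) holds once $\Lambda\ge96/c$. The limit $kr_N\to2$ follows from $km'(s_*)=1$ and the bounds on $r/R$ and $r'$.

\emph{Step 2: case (ii).} Now $s_0<1$. By Lemma \ref{lem:radii}, $sr^4=(1-R^2)r^2$ is decreasing and $R^2(3R-2r)^2$ is increasing in $s$. At $s_0$ these quantities equal $s_0v^4$ and $v^4$. Hence $m''<0$ on $(s_0,\infty)$. At $s_0$ the derivative $m'$ jumps down from $v/2$ to $v/3$. So $\phi$ is strictly convex on $[0,\infty)$.

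Fix $0<\delta<\min(\frac12,N-s_0)$ and let $J=[N-\delta,N+\delta]$. For $k=c^*=1/m'(N)$ we have $\phi'(N)=0$, and so $\phi(N\pm\delta)>\phi(N)$. This inequality persists for nearby $(k,v)$, and convexity gives (A). Also $\phi(s)\ge\phi(N)-|\phi'(N)|\,|s-N|$, where $|\phi'(N)|$ is as small as we wish for nearby $(k,v)$. So (B) follows from \eqref{eq:eps}.

\emph{Step 3: minimizing sequences.} Let $\Sigma_j=\partial\Omega_j$ be minimizing. We pass to subsequences without further mention. We have $\CW\to4\pi(N+1)$ and $\CT\to4\pi(R+Nr)$, where $N$ is optimal, $R=R_N$ and $r=r_N$. By (a), we may assume that the surfaces lie in a fixed ball and that $d_j:=\dist(\cdot,\R^3\setminus\Omega_j)$ converges uniformly to a function $d$.

Relations \eqref{eq:key1} and \eqref{eq:key2} hold with $\epsilon=0$ up to errors $o(1)$. Hence $D_r(\Omega_j)\to0$, and the volume and perimeter of $\{d_j>r\}$ converge to those of a ball of radius $R-r$. By the equality case of the isoperimetric inequality, these sets converge in $L^1$ to such a ball $B$. So $X:=\{d\ge r\}$ contains $\overline B$.

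By \eqref{eq:defD} and $D_t\le D_r$, the volume of $\{d_j>t\}$ converges to $\frac{4\pi}3((R-t)^3+N(r-t)^3)$ for $0\le t<r$. Since this expression is continuous in $t$, it equals $|\{d>t\}|$.

By \eqref{eq:bad}, each $y$ with $0<d(y)<r$ is a limit of points on segments in $\Omega_j$ of length at least $r-o(1)$. In the limit we obtain $\dist(y,X)=r-d(y)$. Therefore
\begin{equation}\label{eq:tube}
|\{\dist(\cdot,X)<t\}|=|\{d>r-t\}|=\frac{4\pi}3\bigl((R-r+t)^3+Nt^3\bigr)\qquad\text{for }0<t\le r .
\end{equation}
Taking $t$ small, we see first that $X\setminus\overline B$ has at most $N$ points, and then that it has exactly $N$. For $t=r$, \eqref{eq:tube} shows that $\Omega_\infty:=\{d>0\}$ is a disjoint union of one ball of radius $R$ and $N$ balls of radius $r$.

Each point of $\Omega_\infty$ lies in $\Omega_j$ for large $j$, and the volumes are equal. So $\Omega_j\to\Omega_\infty$ in $L^1$. The perimeters are equal too, and Reshetnyak's continuity theorem gives convergence as oriented varifolds. Since $\CW$ converges, (a) gives Hausdorff convergence. Thus $\partial\Omega_\infty$ is connected.
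\end{proof}

\subsection{Inward budding}

\begin{proof}[Proof of Theorem \ref{thm:in}]
By scaling we assume $A_0=8\pi$, and we write $k=-c_0>0$. In view of \eqref{eq:expand} and Lemma \ref{lem:gluing}, it suffices to show that every admissible surface satisfies
\begin{equation}\label{eq:goal}
\CW+k\CT>8\pi+4\pi k(R_+-R_-)
\end{equation}
if $\Lambda_g$ is large. Suppose not. Then there is a sequence of surfaces $\Sigma\in\CM_g$ of area $8\pi$ and of numbers $k>0$ which violate \eqref{eq:goal}, with
\[
k\to0,\qquad\CV/k\to0 .
\]
We omit the index of the sequence and pass to subsequences freely. Constants $C$ do not depend on the index. Let $\nu=-n$ be the outer unit normal. From now on, the subscripts $+$ and $-$ mean outer and inner.

\emph{Step 1: convergence to a double sphere.} Since $|\CT|\le\sqrt{8\pi\CW}$, we have $\limsup\CW\le8\pi$. By (a) and (b), after translations $\Sigma$ converges to an integral varifold of mass $8\pi$ with even multiplicity. By (c), applied to one half of it, the limit is a unit sphere with multiplicity two. We take it to be $\Sp$. Hence $\CW\to8\pi$, and $\Sigma\to\Sp$ in Hausdorff distance by (a).

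Let $U=\R^3\setminus\overline\Omega$, and use the notation of Section \ref{sec:deficit}, so that $\xi=\nu$. Since $\CV\to0$, there are numbers $\gamma\to0$ with
\begin{equation}\label{eq:shell}
\overline\Omega\subset\{1-\gamma<|y|<1+\gamma\},\qquad\bigl|d(y)-\dist(y,\Sp)\bigr|\le\gamma\quad\text{for all }y.
\end{equation}
Minkowski's formula $\int h\langle x,\nu\rangle=\CA$ gives $\int|h\nu-x|^2=\CW-2\CA+\int|x|^2\to0$. Thus $\CT-3\CV=\int\langle h\nu-x,\nu\rangle\to0$, and $\CT\to0$.

Fix $r=\frac12$ and put $D:=D_r(U)>0$. By \eqref{eq:shell}, $|\{0<d\le r\}|\to8\pi r+\frac{8\pi}3r^3$. So $D\to0$ by \eqref{eq:defD}, and Proposition \ref{prop:approx} applies. The sets $X$, $S$ and $G$ split into outer and inner parts $X_\pm$, $S_\pm$ and $G_\pm=P^{-1}(S_\pm)$. By \eqref{eq:shell}, we have uniformly
\begin{equation}\label{eq:close}
|y|=1\pm t_0+o(1)\ \text{ on }S_\pm,\qquad\nu(x)=\pm x+o(1)\ \text{ on }G_\pm .
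\end{equation}
The second statement follows from $|x+\frac14\nu|=1\pm\frac14+o(1)$.

\emph{Step 2: a ball with two sheets.} The integrals $\int|A|^2=4\CW+8\pi(g-1)$ are bounded. This is the only place where the genus is used. Among sufficiently many disjoint balls centered on $\Sp$, one carries little curvature along a subsequence. By (d), there is a fixed small ball $\mathbf B$ centered on $\Sp$ in which $\int|A|^2$ is small, and such that each component of $\Sigma\cap\mathbf B$ has area at most $\frac32\area(\Sp\cap\mathbf B)$. We write $\lambda\mathbf B$ for concentric balls.

By (a) and (b), any sequence of components meeting $\frac12\mathbf B$ subconverges to $\Sp\cap\mathbf B$ with constant nonzero integer multiplicity. By the area bound this multiplicity is one. So exactly two components $\Gamma_+,\Gamma_-$ meet $\frac12\mathbf B$.

Each of them divides $\mathbf B$ into two sides. It separates the connected sets
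\[
O_+:=\mathbf B\cap\{|y|>1+\gamma\},\qquad O_-:=\mathbf B\cap\{|y|<1-\gamma\},
\]
since otherwise one side would have volume tending to zero, contradicting the parity statement in (b). The two components are disjoint. We can therefore label them so that $\Gamma_+$ lies on the $O_+$-side of $\Gamma_-$, and $\Gamma_-$ lies on the $O_-$-side of $\Gamma_+$.

By \eqref{eq:shell}, the segment of a point $x\in G_\pm\cap\frac12\mathbf B$ reaches $O_\pm$ within length $3\gamma$, without meeting $\Sigma$. Hence $x\in\Gamma_\pm$. Define
\[
\Sigma_-:=G_-\cup(\Gamma_-\cap\tfrac12\mathbf B),\qquad\Sigma_+:=\Sigma\setminus\Sigma_- .
\]
Then $\Sigma_\pm\cap\frac12\mathbf B=\Gamma_\pm\cap\frac12\mathbf B$ and $G_\pm\subset\Sigma_\pm\subset G_\pm\cup(\Sigma\setminus G)$. Put
\[
\delta_\pm(Y):=\int_{\Sigma_\pm}\Div_\Sigma Y^\top\dd\mu=\int_{\Sigma_\pm}\bigl(\Div_\Sigma Y-2h\langle Y,\nu\rangle\bigr)\dd\mu .
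\]
The divergence theorem on $\Sigma$, together with \eqref{eq:flux} and \eqref{eq:bad}, gives
\begin{equation}\label{eq:delta}
\delta_+(Y)=-\delta_-(Y),\qquad|\delta_\pm(Y)|\le CD\|Y\|_{C^1}.
\end{equation}

Consider a ray from the origin through $\Sp\cap\frac15\mathbf B$ which is transversal to $\Sigma$. Let $y_+$ be its first point on $\Gamma_+$. It is preceded by an odd number of points of $\Gamma_-$; let $y_-$ be the last of them. The open interval between $y_-$ and $y_+$ lies in $\Omega$. By polar coordinates, the integral of $|y_+-y_-|$ over these rays is at most $C\CV$. We choose one ray in each of four fixed small caps in general position, and obtain points
\begin{equation}\label{eq:poles}
y_\pm^l\in\Gamma_\pm\cap\tfrac14\mathbf B,\qquad|y_+^l-y_-^l|\le C\CV\qquad(l=1,\dots,4).
\end{equation}
For each sign, the four points are uniformly affinely independent. The sphere through them has center $z_\pm\to0$ and radius $\rho_\pm\to1$.

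\emph{Step 3: the Li--Yau identity with two poles.} Let $Y_y(x):=2(x-y)/|x-y|^2$ and $b_y:=\langle Y_y,\nu\rangle$. Then $\Div_\Sigma Y_y=b_y^2$, so
\[
\Div_\Sigma Y_y^\top=(h-b_y)^2-h^2 .
\]
Fix a cut-off function $\zeta$ supported in $\frac12\mathbf B$ and equal to $1$ on $\frac13\mathbf B$. For $y\in\Gamma_\pm\cap\frac14\mathbf B$, the divergence theorem on $\Gamma_\pm$ minus a small disc around $y$ gives $\int_{\Gamma_\pm}\Div_\Sigma(\zeta Y_y)^\top\dd\mu=-4\pi$. Hence
\begin{equation}\label{eq:LY}
\int_{\Sigma_\pm}(h-b_y)^2\dd\mu=\int_{\Sigma_\pm}h^2\dd\mu-4\pi+\delta_\pm\bigl((1-\zeta)Y_y\bigr).
\end{equation}
Define $e\ge0$ on $\Sigma$ and the number $E$ by
\[
e^2:=\sum_{l=1}^4\bigl(h-b_{y_\pm^l}\bigr)^2\ \text{ on }\Sigma_\pm,\qquad E:=\int_\Sigma e^2\dd\mu .
\]
By \eqref{eq:poles}, the field $(1-\zeta)(Y_{y_+^l}-Y_{y_-^l})$ has $C^1$-norm at most $C\CV$. We add \eqref{eq:LY} over both signs and all $l$, and use \eqref{eq:delta}. This gives
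\begin{equation}\label{eq:W}
\CW-8\pi=\tfrac14E+O(\CV D),\qquad\int_{\Sigma_\pm}h^2\dd\mu=4\pi+O(E+D).
\end{equation}
From now on, $a\approx b$ means $|a-b|\le CE+o(1)D$. In particular $\CW\approx8\pi$.

\emph{Step 4: pointwise estimates.} Fix a sign and write $z=z_\pm$, $\rho=\rho_\pm$. On $\Sigma_\pm$ put
\[
\tilde x:=x-z,\qquad w:=|\tilde x|-\rho=o(1),\qquad q:=\langle\tilde x,\nu\rangle/|\tilde x| .
\]
If $|y-z|=\rho$, then
\[
|x-y|^2(h-b_y)=h(|\tilde x|^2+\rho^2)-2\langle\tilde x,\nu\rangle-2\langle y-z,\,h\tilde x-\nu\rangle .
\]
The right hand side is affine in $y$ and is $O(e)$ at the four points $y^l_\pm$. So its coefficients are $O(e)$:
\[
h\tilde x-\nu=O(e),\qquad h(|\tilde x|^2+\rho^2)-2\langle\tilde x,\nu\rangle=O(e).
\]
Together these give $h(\rho^2-|\tilde x|^2)=O(e)$. Also $1\le|h||\tilde x|+Ce$, so $w=O(e)$. Splitting $h\tilde x-\nu$ into its components along and orthogonal to $\tilde x$, we arrive at
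\begin{equation}\label{eq:pointwise}
w=O(e),\qquad h-q/|\tilde x|=O(e),\qquad1-q^2=O(e^2)\qquad\text{on }\Sigma_\pm .
\end{equation}
By \eqref{eq:close} it follows that
\begin{equation}\label{eq:pointwiseG}
q=\pm1+O(e^2),\qquad h=\pm1/\rho+O(e)\qquad\text{on }G_\pm .
\end{equation}
We define corrected radii by
\[
\bar\rho_\pm:=\rho_\pm+\frac1{4\pi\rho_\pm^2}\int_{\Sigma_\pm}w\dd\mu .
\]
Then $\bar\rho_\pm\to1$ and $(\bar\rho_\pm-\rho_\pm)^2\le CE$.

\emph{Step 5: the area.} Let $V_\pm(x)=(x-z_\pm)/|x-z_\pm|^2$, multiplied by a fixed cut-off function which vanishes near the origin and equals $1$ near $\Sp$. By \eqref{eq:pointwise}, on $\Sigma_\pm$ we have
\[
\Div_\Sigma V_\pm^\top=\frac{q^2}{|\tilde x|^2}+\Bigl(h-\frac q{|\tilde x|}\Bigr)^2-h^2=\frac1{|\tilde x|^2}-h^2+O(e^2).
\]
Hence $\omega_\pm:=\int_{\Sigma_\pm}|\tilde x|^{-2}\dd\mu=\int_{\Sigma_\pm}h^2\dd\mu+\delta_\pm(V_\pm)+O(E)$. Since $\|V_+-V_-\|_{C^1}\to0$, \eqref{eq:delta} and \eqref{eq:W} give
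\[
\omega_\pm=4\pi+O(E+D),\qquad\omega_++\omega_-\approx8\pi .
\]
As $\rho_\pm\to1$, it follows that $\rho_+^2\omega_++\rho_-^2\omega_-\approx4\pi(\rho_+^2+\rho_-^2)$. Integrating the identity $1=\rho^2/|\tilde x|^2+2w/\rho+O(e^2)$ over $\Sigma_+$ and $\Sigma_-$ now yields
\begin{equation}\label{eq:area}
\CA\approx4\pi(\bar\rho_+^2+\bar\rho_-^2).
\end{equation}

\emph{Step 6: the volumes.} For $t\in\{0,t_0\}$ let
\[
F_{\pm,t}(y):=\frac13\Bigl(1-\frac{(\rho_\pm\pm t)^3}{|y-z_\pm|^3}\Bigr)(y-z_\pm).
\]
This field has divergence $1$ away from $z_\pm$, and it is $o(1)$ at points with $|y|=1\pm t+o(1)$. For $x\in G_\pm$ and $y=x+t\nu$, \eqref{eq:pointwiseG} gives
\[
|y-z|=\rho\pm t+w+O(e^2),\qquad\Bigl\langle\frac{y-z}{|y-z|},\pm\nu\Bigr\rangle=1+O(e^2).
\]
So $f:=\langle F_{\pm,t}(y),\pm\nu\rangle=w+O(e^2)$. Moreover $f=o(1)$ uniformly, and hence $|f|\le C\min(e,1)$. Since $J_t=(1\pm t/\rho)^2+O(e+e^2)-t^2(h^2-K)$, we find
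\[
fJ_t=(1\pm t/\rho)^2\,w+O(e^2)+o(1)(h^2-K).
\]
By \eqref{eq:bad}, both $\int_G(h^2-K)$ and $\mu(\Sigma\setminus G)$ are $O(D)$. Therefore
\begin{equation}\label{eq:vol}
\int_{G_\pm}fJ_t\dd\mu\approx4\pi(\rho_\pm\pm t)^2(\bar\rho_\pm-\rho_\pm)\approx\frac{4\pi}3\bigl((\bar\rho_\pm\pm t)^3-(\rho_\pm\pm t)^3\bigr).
\end{equation}

The surfaces $S_+$ and $S_-$ enclose the bounded sets
\[
U_+:=\{\dist(\cdot,X_+)>r/32\},\qquad U_-:=\{\dist(\cdot,X_-)<r/32\},
\]
whose outer normals are $\pm u$. By the divergence theorem, $|U_\pm|-\frac{4\pi}3(\rho_\pm\pm t_0)^3$ is the outward flux of $F_{\pm,t_0}$ through $S_\pm$. By Proposition \ref{prop:approx} and \eqref{eq:close}, the set $S_\pm\setminus P(G)$ contributes $o(1)D$ to this flux. Hence \eqref{eq:vol} gives
\begin{equation}\label{eq:U}
|U_\pm|\approx\frac{4\pi}3(\bar\rho_\pm\pm t_0)^3 .
\end{equation}

Next let $F:=F_{+,0}-F_{-,0}$. We have $\CV=\int_\Sigma\langle F_{+,0},\nu\rangle\dd\mu$, and $\Sigma\setminus G$ contributes $o(1)D$ to this integral. So \eqref{eq:vol} with $t=0$ gives
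\[
\CV\approx\frac{4\pi}3(\bar\rho_+^3-\rho_+^3)-\frac{4\pi}3(\bar\rho_-^3-\rho_-^3)+\int_{G_-}\langle F,\nu\rangle\dd\mu .
\]
On $\{|y|\ge\frac12\}$ the field $F$ is divergence free and tends to zero uniformly. The homotopy $y-tu(y)$, $0\le t\le t_0$, keeps $S_-$ in this region. We apply \eqref{eq:forms} to the closed flux form of $F$ and use Stokes' theorem. Since $u$ points into $U_-$,
\[
\int_{G_-}\langle F,\nu\rangle\dd\mu\approx\int_{S_-}\langle F,u\rangle=\frac{4\pi}3(\rho_+^3-\rho_-^3).
\]
Thus $\CV\approx\frac{4\pi}3(\bar\rho_+^3-\bar\rho_-^3)$. The map $(a,b)\mapsto(a^2+b^2,a^3-b^3)$ is a diffeomorphism near $(1,1)$. Together with \eqref{eq:area} this gives
\begin{equation}\label{eq:R}
\bar\rho_\pm\approx R_\pm .
\end{equation}

\emph{Step 7: conclusion.} Let $L_+:=\{d\le r\}\cup B_1(0)$ and $L_-:=\{d>r\}\cap B_1(0)$, so that $|\{d\le r\}|=|L_+|-|L_-|$. If $d(y)>r$, the ball $B_{r/2}(y)$ lies in $X_+$ or in $X_-$, according to whether $y$ is outside or inside $\Sp$. Since $r-t_0=\frac r2+\frac r{32}$, it follows that
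\[
U_++B_{r-t_0}(0)\subset L_+,\qquad L_-+B_{r-t_0}(0)\subset U_- .
\]
By the Brunn--Minkowski inequality, \eqref{eq:U} and \eqref{eq:R},
\begin{align*}
|\{d\le r\}|&\ge\frac{4\pi}3\bigl((R_++r)^3-(R_--r)^3\bigr)-CE-o(1)D\\
&=\CV+r\CA+4\pi r^2(R_+-R_-)+\frac{8\pi}3r^3-CE-o(1)D .
\end{align*}
We insert this into \eqref{eq:defD} and use $\CW\approx8\pi$. The result is
\[
D\le r^2\bigl(\CT-4\pi(R_+-R_-)\bigr)+CE+o(1)D .
\]
Hence $\CT-4\pi(R_+-R_-)\ge D-CE$ far along the sequence. With \eqref{eq:W} we obtain
\[
\CW+k\CT-8\pi-4\pi k(R_+-R_-)\ge\bigl(\tfrac14-Ck\bigr)E+(k-C\CV)D .
\]
The right hand side is eventually positive, because $k\to0$, $\CV/k\to0$ and $D>0$. So \eqref{eq:goal} holds far along the sequence, a contradiction.
\end{proof}

\end{document}
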